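\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{\mathbf{SL}}}
\newcommand{\GL}{\operatorname{\mathbf{GL}}}
\newcommand{\PGL}{\operatorname{\mathbf{PGL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of adelic arithmeticity]{A short proof of the adelic arithmeticity theorem for lattices in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Furman and Sauer showed that a lattice in the product of a semi-simple Lie group and a totally disconnected group is of adelic origin if it projects densely to both factors and injectively to the first. We give a shorter and more elementary proof. Linear algebra and a Sylow argument replace strong approximation and Bruhat--Tits theory. Neither finite nor compact generation is assumed.
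\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Motivation}
The group $\PGL_2(\bbQ)$ is a lattice in
\[
\PGL_2(\bbR)\times{\prod_p}'\PGL_2(\bbQ_p),
\]
the product of a Lie group and a totally disconnected locally compact (\emph{tdlc}) group. According to Bader, Furman and Sauer \cite{BFS}, this example is typical. If $H$ is a semi-simple Lie group and $D$ is any tdlc group, then natural conditions on a lattice $\Gamma<H\times D$ force $D$ to be a group of finite adeles, up to a compact kernel.

Margulis' commensurator criterion supplies an algebraic group over $\bbQ$. The problem is then to find the closure of $\Gamma$ in its finite adeles and to compare that closure with $D$. The solution in \cite{BFS} passes to the simply connected cover. It uses strong approximation, the Kneser--Tits property, Bruhat--Tits buildings and adelic reduction theory. We show that one can stay in the adjoint group and do without these tools.

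\subsection{Notation and basic setup}\label{sub:notation}
Let $K$ be a number field and $\calO$ its ring of integers. By a \emph{simple $K$-group} we mean a connected, non-commutative, absolutely simple, adjoint algebraic $K$-group $\bfH$. We realize it in $\GL_d$, $d=\dim\bfH$, by the adjoint representation and a $K$-basis of its Lie algebra. Integral points refer to this realization.

Suppose that number fields $K_1,\dots,K_n$ and simple $K_i$-groups $\bfH_i$ are given. Using restriction of scalars we put
\[
\bfG=\prod_{i=1}^n R_{K_i/\bbQ}\bfH_i,\qquad\text{so that}\qquad \bfG(\bbQ)=\prod_{i=1}^n\bfH_i(K_i).
\]
Let $\calV$ be the disjoint union of the sets $\calV_i$ of places of the $K_i$. For $S\subset\calV$ we write $S_i=S\cap\calV_i$, and $S^\infty$, $S^\fin$ for the archimedean and the finite places in $S$. A place $\nu\in\calV_i$ has a completion $K_\nu$ and, if finite, a valuation ring $\calO_\nu$. We set
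\[
G_\nu=\bfH_i(K_\nu),\qquad W_\nu=\bfH_i(\calO_\nu).
\]
Thus $\bfG(\bbQ_p)=\prod_{\nu\mid p}G_\nu$. We call $\nu$ \emph{isotropic} if $\bfH_i$ is $K_\nu$-isotropic. The normal subgroup of $G_\nu$ generated by the unipotent elements is denoted by $G_\nu^+$. At an isotropic archimedean place it is the identity component $G_\nu^0$, which has finite index.

For $T\subset\calV$, let $G_T$ be the restricted product of the $G_\nu$, $\nu\in T$, with respect to the $W_\nu$. It has the subgroups
\[
G_T^+=\{g\in G_T\mid g_\nu\in G_\nu^+\text{ for all }\nu\in T\},\qquad G_T^\#=\overline{\bfG(\bbQ)},
\]
where $\bfG(\bbQ)$ is mapped diagonally. If $T\subset\calV^\fin$, then $W_T=\prod_{\nu\in T}W_\nu$ is a compact open subgroup. Each $G_\nu$, $\nu\in T$, is regarded both as a subgroup and as a quotient of $G_T$. Finally, we put $\bfG(\calO)=\prod_i\bfH_i(\calO_i)$ and
\[
\bfG(\calO[S])=\prod_i\bfH_i(\calO_i[S_i])=\{g\in\bfG(\bbQ)\mid g\in W_\nu\text{ for all }\nu\in\calV^\fin-S\}.
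\]
A group is \emph{bounded} in a locally compact group if its image there is relatively compact.

\begin{definition}
A set $S\subset\calV$ is \emph{compatible} if all its places are isotropic, it contains every isotropic archimedean place, and the sets $S_i^\infty$, $S_i^\fin$ are non-empty for every $i$.
\end{definition}

\subsection{Arithmetically constructed lattices}

\begin{definition}\label{def:ac}
For a compatible set $S$ and a group $Q$ with $G_{S^\fin}^+<Q<G_{S^\fin}^\#$, let $\Gamma_Q$ be the preimage of $Q$ in $\bfG(\calO[S])$. A subgroup of $\bfG(\bbQ)$ commensurable with some $\Gamma_Q$ is called an \emph{arithmetically constructed lattice}.
\end{definition}

In \cite{BFS} the groups $Q$ and $\Gamma_Q$ are called $D_A$ and $\Gamma_A$, where $A=Q/G_{S^\fin}^+$. Other matrix realizations of the $\bfH_i$ change only finitely many $W_\nu$, so they give the same groups $G_T$ and a commensurable $\Gamma_Q$.

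\begin{remark}\label{rem:wording}
The wording of \cite[Definition~1.3]{BFS} asks that $\Gamma_Q$ be a \emph{subgroup} of finite index. With that wording the theorem below is false, as we show in Appendix~\ref{app}. The equality $\Gamma_0=\Gamma_A$ at the end of the proof of \cite[Lemma~4.2]{BFS} is in general only an inclusion of finite index. Replacing containment by commensurability is the only change we make to the statement.
\end{remark}

\subsection{Main result}
We prove the following theorem, which is \cite[Theorem~1.5]{BFS}.

\begin{theorem}[Bader--Furman--Sauer]\label{T:main}
Let $\Gamma$ be a lattice in $H\times D$, where $H$ is a connected semi-simple real Lie group with trivial center and no compact factors, and $D$ is a tdlc group. Suppose that $\Gamma$ projects densely to each of $H$ and $D$, and injectively to $H$.

Then there are number fields $K_1,\dots,K_n$, simple $K_i$-groups $\bfH_i$, a compatible and possibly infinite set $S$, a closed group $G_{S^\fin}^+<Q<G_{S^\fin}^\#$, and continuous homomorphisms
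\[
\phi\colon H\to G_{S^\infty}^0,\qquad \psi\colon D\to Q
\]
for which the following hold.
\begin{enumerate}
\item The map $\phi$ is a topological isomorphism. The kernel $C$ of $\psi$ is compact, and $\psi$ induces a topological isomorphism $D/C\cong Q$.
\item The map $\phi\times\psi$ embeds $\Gamma$ in the diagonal copy of $\bfG(\bbQ)$ in $G_S$.
\item The image of $\Gamma$ is commensurable with $\Gamma_Q$, which is a lattice in $G_{S^\infty}\times Q$. In particular $\Gamma$ is arithmetically constructed.
\item The set $S$ is finite if and only if $D$ is compactly generated, and if and only if $\Gamma$ is finitely generated. In that case the inclusions $G_S^+<H\times D/C<G_S$ have finite index, and $\Gamma$ is commensurable with $\prod_i\bfH_i(\calO_i[S_i])$.
\end{enumerate}
\end{theorem}

\begin{remark}
Caprace and Monod \cite[Section~5]{CM} had earlier treated irreducible lattices under finite or compact generation hypotheses. Oh \cite{Oh} proved arithmeticity when the ambient group is assumed to be adelic. Theorem~\ref{T:main} is applied to lattice envelopes in \cite{BFS2}.

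Like \cite{CM} and \cite{BFS}, we start from Margulis' criterion. From \cite{BFS} we also take the choice of $S^\fin$, the use of the Tits--Prasad theorem at these places, and the construction of $\psi$ by closing up a graph. The simplification lies in Sections~\ref{sec:burnside} and~\ref{sec:closure}. No result of \cite{BFS} is used.
\end{remark}

\subsection{Strategy of proof}
The argument has four parts.
\begin{enumerate}
\item A Zariski dense subgroup of a simple group spans the full matrix algebra. This one fact shows that commensurators are rational, that a group bounded at each of a set of places is bounded at all of them together, and that an unbounded group normalizes no non-trivial compact group.
\item A Sylow pro-$p$ subgroup of the adelic closure of an arithmetic group is Zariski dense at $p$. At all other primes it is solvable of bounded derived length. A suitable term of its derived series is therefore supported at $p$ alone and still Zariski dense. This replaces strong approximation.
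\item Let $S^\fin$ be the set of finite places at which $\Gamma$ is unbounded, and $Q$ the closure of $\Gamma$ in $G_{S^\fin}$. By (2), $Q$ meets each factor in an open subgroup. By (1) that subgroup is not compact, so it contains $G_\nu^+$.
\item The closure of $\Gamma$ in $D\times Q$ is the graph of $\psi$.
\end{enumerate}

\section{Generalities and quoted results}

We use three theorems on arithmetic and $p$-adic groups.

\begin{theorem}[{Margulis \cite[IX.6.5, IX.1.4]{Margulis}}]\label{T:margulis}
Let $H\neq1$ be as in Theorem~\ref{T:main}, and let $\Delta<H$ be an irreducible lattice with dense commensurator. There are a number field $K$, a simple $K$-group $\bfH$, and a topological isomorphism of $H$ with $\prod_\nu\bfH(K_\nu)^0$, the product over the isotropic archimedean places, under which $\Delta$ is commensurable with $\bfH(\calO)$.
\end{theorem}

\begin{theorem}[{Borel, Harish-Chandra; see \cite[Theorems~4.2, 4.10]{PR}}]\label{T:borel}
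If a simple $K$-group $\bfH$ is isotropic at some archimedean place, then $\bfH(\calO)$ is finitely generated and Zariski dense in $R_{K/\bbQ}\bfH$.
\end{theorem}

\begin{theorem}[{Tits, Prasad \cite{Prasad}; see also \cite[I.2.3.1]{Margulis}}]\label{T:tits}
Let $\nu$ be a finite place. If $\nu$ is not isotropic, then $G_\nu$ is compact. If $\nu$ is isotropic, then $G_\nu^+$ is open of finite index in $G_\nu$ and lies in every non-compact open subgroup of $G_\nu$.
\end{theorem}

We also need four textbook facts.
\begin{itemize}
\item (Burnside) An irreducible subgroup of $\GL_d(k)$, with $k$ algebraically closed, spans $M_d(k)$.
\item (Jordan) A finite subgroup of $\GL_d(k)$, with $\operatorname{char}k=0$, has an abelian normal subgroup whose index is bounded in terms of $d$ alone.
\item (Sylow) A profinite group has Sylow pro-$p$ subgroups. They contain every closed normal pro-$p$ subgroup, and continuous surjections map them onto Sylow subgroups.
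\item (Cartan) A closed subgroup of a Lie group over $\bbQ_p$ is a Lie subgroup.
\end{itemize}

Lastly, a lattice in a locally compact group meets each open subgroup in a lattice, and its image modulo a compact normal subgroup is a lattice. To see this, restrict the finite invariant measure to an open orbit, respectively push it forward. No countability assumption is needed.

\section{Around Burnside's theorem}\label{sec:burnside}

In this section $\bfH<\GL_d$ is a simple $K$-group, and $c\colon\bfH\to\GL(M_d)$ is its action on matrices by conjugation. The kernel of $c$ is central, hence trivial. Since the characteristic is zero, $c$ is a closed embedding defined over $K$.

The adjoint representation is absolutely irreducible. By Burnside's theorem, no non-zero linear form on $M_d$ vanishes on $\bfH$. Hence, for every field $k\supset K$,
\begin{equation}\label{eq:span}
\text{a Zariski dense subgroup of $\bfH(k)$ contains a basis of $M_d(k)$.}\tag{$*$}
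\end{equation}
Working with such a basis is a classical device; compare \cite{Vinberg,Bass}. Our first lemma is a form of Borel's description of the commensurator \cite[Theorem~3]{Borel}.

\begin{lemma}\label{L:rational}
Let $I$ be a non-empty set of archimedean places of $K$, and embed $\bfH(K)$ diagonally in $\prod_{\nu\in I}\bfH(K_\nu)$. If an element $g$ of this product conjugates a Zariski dense subgroup $\Lambda<\bfH(K)$ into $\bfH(K)$, then $g\in\bfH(K)$.
\end{lemma}

\begin{proof}
Choose a basis $(\delta_j)$ of $M_d(K)$ in $\Lambda$. Let $\alpha$ be the $K$-linear endomorphism of $M_d(K)$ with $\alpha(\delta_j)=g\delta_jg^{-1}$. For each $\nu\in I$, the map $c(g_\nu)$ is the $K_\nu$-linear extension of $\alpha$. As $c$ is a closed embedding over $K$, we get $\alpha=c(h)$ for some $h\in\bfH(K)$, and $g_\nu=h$ for all $\nu\in I$.
\end{proof}

\begin{lemma}\label{L:uniform}
Let $\Lambda<\bfH(K)$ be Zariski dense. With finitely many exceptions, every finite place $\nu$ at which $\Lambda$ is bounded satisfies $\Lambda<\bfH(\calO_\nu)$.
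\end{lemma}

\begin{proof}
By \eqref{eq:span}, the matrix units $e_{ab}$ are $K$-linear combinations of elements of $\Lambda$. Discard the finitely many places at which some coefficient is not integral. If $\Lambda$ is bounded at a remaining place $\nu$, then its $\calO_\nu$-span $R$ is a bounded ring containing all $e_{ab}$. Let $x$ be the $(a,b)$-entry of some $g\in\Lambda$. Then $R$ contains $e_{1a}ge_{b1}=xe_{11}$ and all its powers, so $x\in\calO_\nu$. The same applies to $g^{-1}$.
\end{proof}

\begin{lemma}\label{L:normalizer}
Let $\nu$ be a finite place. An unbounded Zariski dense subgroup $\Lambda<\bfH(K_\nu)$ normalizes no non-trivial compact subgroup of $\bfH(K_\nu)$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ normalizes a compact group $B\neq1$. The Zariski closure of $B$ is normal in $\bfH$, so it equals $\bfH$. By \eqref{eq:span} and compactness, the $\calO_\nu$-span of $B$ is an $\calO_\nu$-lattice in $M_d(K_\nu)$. The group $c(\Lambda)$ preserves it and is therefore bounded. Since $c$ is a closed embedding, $\Lambda$ is bounded, a contradiction.
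\end{proof}

\section{Adelic closures of Zariski dense subgroups}\label{sec:closure}

We return to the group $\bfG$ of Subsection~\ref{sub:notation}. The next lemma is a familiar step in proofs of strong approximation; see \cite{Rapinchuk}.

\begin{lemma}\label{L:cartan}
A compact Zariski dense subgroup $N<\bfG(\bbQ_p)$ is open.
\end{lemma}

\begin{proof}
By Cartan's theorem $N$ has a Lie algebra $\mathfrak n$. It is invariant under $\Ad(N)$, hence under $\Ad(\bfG)$, so it is an ideal. Being adjoint, $\bfG$ is a direct product of $\bbQ_p$-simple groups, and $\mathfrak n$ is the sum of the Lie algebras of some of them. Suppose one factor is missing. The projection of $N$ to it has zero differential, so it is trivial on an open subgroup and has finite image. This contradicts Zariski density. Hence $\mathfrak n$ is the whole Lie algebra.
\end{proof}

The following lemma is the key point. Its conclusion can be deduced from strong approximation for Zariski dense subgroups (see \cite{Pink,Rapinchuk}), but it needs much less. Sylow subgroups and Jordan's theorem also appear, together with deeper tools, in Serre's work on the independence of $\ell$-adic representations \cite{Serre}.

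\begin{lemma}\label{L:sylow}
Let $\Delta<\bfG(\calO)$ be Zariski dense in $\bfG$, and let $\overline\Delta$ be its closure in $W_{\calV^\fin}$. Then $\overline\Delta\cap G_\nu$ is open in $G_\nu$ for every finite place $\nu$.
\end{lemma}

\begin{proof}
Let $p$ be the prime below $\nu$, and $P$ a Sylow pro-$p$ subgroup of the profinite group $\overline\Delta$. For a place $\mu$ above a prime $q$, the first congruence subgroup of $W_\mu$ is an open normal pro-$q$ subgroup. We apply this for $q=p$ and for $q\neq p$.

The image of $\overline\Delta$ in $\bfG(\bbQ_p)$ has an open normal pro-$p$ subgroup. The image of $P$ is a Sylow subgroup of it, and so has finite index. As $\bfG$ is connected, the image of $P$ in $\bfG(\bbQ_p)$ is Zariski dense.

For $\mu\nmid p$, the image of $P$ in $W_\mu$ meets the congruence subgroup trivially. It is therefore a finite $p$-group of matrices in characteristic zero, of size at most $\max_i\dim\bfH_i$. By Jordan's theorem its derived length is at most some integer $m$ independent of $\mu$.

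The $m$-th derived subgroup $P^{(m)}$ thus has trivial components at all $\mu\nmid p$. In other words,
\[
P^{(m)}<\overline\Delta\cap\bfG(\bbQ_p).
\]
Since $[\bfG,\bfG]=\bfG$, the commutator subgroup of a Zariski dense subgroup is Zariski dense. So $P^{(m)}$ is Zariski dense. By Lemma~\ref{L:cartan} the compact group $\overline\Delta\cap\bfG(\bbQ_p)$ is open in $\bfG(\bbQ_p)$. Now intersect with the factor $G_\nu$.
\end{proof}

We can now describe the closure. The next theorem takes the place of \cite[Theorem~3.6]{BFS}, where the group is required to contain a finite index subgroup of the integral points.

\begin{theorem}\label{T:closure}
Let $\Gamma<\bfG(\bbQ)$ be such that $\Gamma\cap\bfG(\calO)$ is Zariski dense in $\bfG$. Let $T$ be the set of finite places $\nu$ for which $\Gamma$ is unbounded in $G_\nu$. Then:
\begin{enumerate}
\item a finite index subgroup of $\Gamma$ lies in $\bfG(\calO[T])$;
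\item $\Gamma$ normalizes no non-trivial compact subgroup of $G_T$;
\item the closure $Q$ of $\Gamma$ in $G_T$ contains $G_T^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The projection of $\Gamma$ to $\bfH_i(K_i)$ is Zariski dense in $\bfH_i$, so Section~\ref{sec:burnside} applies to it.

(1) By Lemma~\ref{L:uniform}, $\Gamma$ maps into $W_\nu$ for all but finitely many finite $\nu\notin T$. At each of the exceptional places $\Gamma$ is bounded, so the preimage of $W_\nu$ has finite index in $\Gamma$. Intersect these preimages.

(2) Such a subgroup would have a non-trivial projection to some $G_\nu$ with $\nu\in T$, contrary to Lemma~\ref{L:normalizer}.

(3) Let $\nu\in T$. The subgroup $Q\cap G_\nu$ is open in $G_\nu$ by Lemma~\ref{L:sylow}, and in particular non-trivial. It is normalized by $\Gamma$, so by (2) it is not compact. By Theorem~\ref{T:tits} it contains $G_\nu^+$. Hence $Q$ contains all finitely supported elements of $G_T^+$, and these are dense in $G_T^+$.
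\end{proof}

\section{Proof of Theorem~\ref{T:main}}

If $H$ is trivial then so are $\Gamma$ and $D$, and we take $n=0$. Assume $H\neq1$.

\subsection*{The arithmetic structure}
Fix a compact open subgroup $U<D$ and put $\Delta=\Gamma\cap(H\times U)$. Identify $\Gamma$ with its projection to $H$. Then $\Delta$ is a lattice in $H$. It is commensurated by $\Gamma$ because $U$ is commensurated by $D$.

Write $H=H_1\times\dots\times H_n$ so that each $\Delta_i=\Delta\cap H_i$ is an irreducible lattice in $H_i$ and $\prod_i\Delta_i$ has finite index in $\Delta$ \cite[Theorem~5.22]{Raghunathan}. The projection $\Gamma_i$ of $\Gamma$ to $H_i$ is dense and commensurates $\Delta_i$. Theorem~\ref{T:margulis} gives $K_i$, $\bfH_i$ and a topological isomorphism
\[
\phi\colon H\to G_{S^\infty}^0,
\]
where $S^\infty$ is the set of isotropic archimedean places and each $S_i^\infty$ is non-empty. Under $\phi$, the group $\Delta$ is commensurable with $\bfG(\calO)$. In particular $\bfG(\calO)$ is discrete in $G_{S^\infty}$.

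Each element of $\Gamma_i$ conjugates a finite index subgroup of $\bfH_i(\calO_i)$ into $\bfH_i(\calO_i)$. That subgroup is Zariski dense by Theorem~\ref{T:borel}, so Lemma~\ref{L:rational} gives $\Gamma_i<\bfH_i(K_i)$. From now on we regard $\Gamma$ as a subgroup of $\bfG(\bbQ)$. By Theorem~\ref{T:borel} again, $\Gamma\cap\bfG(\calO)$ is Zariski dense in $\bfG$.

Let $T$ and $Q$ be as in Theorem~\ref{T:closure}, and put $S=S^\infty\cup T$. Then $G_T^+<Q<G_T^\#$, and
\[
\Gamma_0=\Gamma\cap\bfG(\calO[S])
\]
has finite index in $\Gamma$. The places in $T$ are isotropic by Theorem~\ref{T:tits}. If $T\cap\calV_i$ were empty, then $\Gamma_0$ would project into $\bfH_i(\calO_i)$, and $\Gamma_i$ would be discrete rather than dense in $H_i$. So $S$ is compatible.

\subsection*{The map $\psi$}
Let $\Delta'$ be the preimage of $W_T$ in $\Gamma$. Since $\Delta'\cap\Gamma_0=\Gamma\cap\bfG(\calO)$, the groups $\Delta'$ and $\Delta$ are commensurable. One is bounded in $Q$ and the other in $D$, so both are bounded in $D\times Q$.

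Let $E$ be the closure of $\Gamma$ in $D\times Q$, with projections $p_1\colon E\to D$ and $p_2\colon E\to Q$. The open subgroups $p_1^{-1}(U)$ and $p_2^{-1}(Q\cap W_T)$ of $E$ are the closures of $\Delta$ and $\Delta'$, so they are compact. Hence $p_1$ and $p_2$ are proper, and therefore closed. As their images are dense, both are surjective.

The kernel of $p_1$ is a compact subgroup of $1\times Q$ normalized by $\Gamma$. It is trivial by Theorem~\ref{T:closure}(2). So $p_1$ is a topological isomorphism, and
\[
\psi=p_2\circ p_1^{-1}\colon D\to Q
\]
is a proper continuous surjection. Its kernel $C$ is compact and, $\psi$ being closed, $D/C\cong Q$. By construction, $\phi\times\psi$ agrees on $\Gamma$ with the diagonal embedding of $\bfG(\bbQ)$. This proves (1) and (2).

\subsection*{Commensurability}
Dividing by $C$, we see that $\Gamma$ is a lattice in $H\times Q$. This group has finite index in $G_{S^\infty}\times Q$, so $\Gamma_0$ is a lattice in $G_{S^\infty}\times Q$.

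The group $\Gamma_Q$ contains $\Gamma_0$. It is discrete in $G_{S^\infty}\times Q$, because its intersection with the open subgroup $G_{S^\infty}\times(Q\cap W_T)$ lies in $\bfG(\calO)$. A discrete group containing a lattice is itself a lattice and contains the smaller one with finite index. This proves (3).

\subsection*{Finiteness conditions}
Suppose that $S$ is finite. For $\nu\in T$, a split torus provides an element of $G_\nu^+$ that generates an unbounded subgroup. By Theorem~\ref{T:tits}, this element and $W_\nu\cap G_\nu^+$ generate $G_\nu^+$. So $G_T^+$ is compactly generated. It has finite index in $G_T$, hence in $Q$. Therefore $Q$ and its compact extension $D$ are compactly generated. Moreover, the inclusions $G_S^+<H\times Q<G_S$ and $\Gamma_Q<\bfG(\calO[S])$ have finite index, which gives the last sentence of (4).

Suppose that $D$ is compactly generated. As $\Gamma$ is dense in $D$, the group $D$ is generated by $U$ and a finite set $F\subset\Gamma$. As $\Delta$ is dense in $U$, the group $\Gamma'=\langle\Delta,F\rangle$ is dense in $D$. Every $\gamma\in\Gamma$ thus lies in $\Gamma'U$, and hence in $\Gamma'\Delta=\Gamma'$. So $\Gamma=\Gamma'$, and this group is finitely generated because $\Delta$ is, by Theorem~\ref{T:borel}.

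Suppose that $\Gamma$ is finitely generated. Its generators lie in $W_\nu$ for all but finitely many $\nu$, so $S$ is finite. This proves (4) and the theorem.\qed

\appendix
\section{An example of Wang revisited}\label{app}

We justify Remark~\ref{rem:wording} by a lattice that satisfies the hypotheses of Theorem~\ref{T:main} and contains no group $\Gamma_Q$. This appendix is not used in the proof.

Let $K=\bbQ(\sqrt7)$. It is a classical consequence of Wang's observation \cite{Wang} that $16$ is an eighth power in every completion of $K$ but not in $K$. Indeed,
\[
16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8.
\]
For odd $p$, one of $2,-2,-1$ is a square in $\bbQ_p$. The field $\bbQ_2(\sqrt7)$ contains $\sqrt{-1}$, because $-7$ is a square in $\bbQ_2$. The real eighth roots of $16$ are $\pm\sqrt2$, and they do not lie in the real field $K$.

Take $\bfH=\PGL_8$, and let $\Gamma$ be the image of $\SL_8(K)$ in $\bfH(K)$. Let $H=\PGL_8(\bbR)^0\times\PGL_8(\bbR)^0$, and let $D$ be the closure of $\Gamma$ in $G_{\calV^\fin}$. Then $\Gamma$ projects injectively and densely to both $H$ and $D$. It is a lattice in $H\times D$: for $U=D\cap W_{\calV^\fin}$ we have $D=\Gamma U$, and $\Gamma\cap(H\times U)$ is commensurable with the image of $\SL_8(\calO)$, which is a lattice in $H$.

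The arithmetic data for $\Gamma$ are forced. The commensurability class of the irreducible lattice $\Gamma\cap(H\times U)$ determines $K$ and $\bfH$ \cite{Vinberg}. The set $S$ consists of all places, since $\Gamma$ is unbounded at each of them. Thus $\bfG(\calO[S])=\bfH(K)$ in every matrix realization.

Let $g\in\bfH(K)$ be the class of $\operatorname{diag}(16,1,\dots,1)$. For every $\nu$ it lies in the image of $\SL_8(K_\nu)$, and hence in $G_\nu^+$. So $g\in\Gamma_Q$ for every $Q$. But $g\notin\Gamma$, because $16$ is not an eighth power in $K$.

\end{document}
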